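\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hs}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Bruhat pavings of Hessenberg varieties]{Bruhat pavings of Hessenberg varieties over reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For several classes of elements $M$ of a classical Lie algebra, Tymoczko found a Bruhat decomposition whose cells meet every Hessenberg variety of $M$ in affine spaces. Precup extended this to all types when the nilpotent part of $M$ is regular in a Levi subalgebra.

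We determine exactly which elements of a complex reductive Lie algebra have such a decomposition, where any Borel-stable subspace may serve as a Hessenberg space. The condition is that each simple factor of the Bala--Carter type of $M$ has a component group of order at most two. This covers all of $E_6$ and all but seven Bala--Carter types in the exceptional Lie algebras. Tymoczko's formula for the dimensions of the cells holds throughout this range. For the excluded distinguished nilpotent elements, no Bruhat decomposition paves even the Springer fiber by affines.
\end{abstract}

\maketitle

\section{Introduction}

A Hessenberg variety consists of the flags with respect to which a given element of a Lie algebra has a prescribed shape. Springer fibers, the Peterson variety and the toric variety of the Weyl chambers are examples. The most explicit way to compute the Betti numbers of such a variety is to intersect it with Schubert cells. This paper determines the elements for which these intersections can all be made affine spaces.

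Let $G$ be a connected reductive group over $\CC$ with Lie algebra $\fg$, and let $B$ be a Borel subgroup. A \emph{Hessenberg space} is a $B$-stable subspace $H$ of $\fg$. For $M \in \fg$, the Hessenberg variety is
\[ \Hs(M,H) = \{ gB \in G/B : g^{-1} \cdot M \in H \}. \]
De Mari, Procesi and Shayman \cite{MPS} introduced these varieties for $H \supseteq \fb$, and \cite{T} keeps that restriction. We drop it, as in \cite{PS}. Conjugating $B$ and $H$ together does not change $\Hs(M,H)$ as a set of Borel subgroups, so every Borel subgroup gives a Bruhat decomposition with which to intersect it. The decomposition \emph{paves $\Hs(M,H)$ by affines} if each nonempty intersection with a Schubert cell is isomorphic to an affine space.

Tymoczko \cite{T} showed that one Bruhat decomposition paves $\Hs(M,H)$ by affines for all $H \supseteq \fb$ when $\fg$ has type $A$, and when $\fg$ is classical and $M$ is semisimple or regular nilpotent. Write $M = S+N$ for the Jordan decomposition. Precup \cite{P} proved the same in all types when $N$ is regular in a Levi subalgebra of the centralizer of $S$, and noted that the other nilpotent elements remained to be treated. Fresse \cite{F1} obtained Bruhat pavings of a larger family of varieties, again for nilpotent elements that are regular in a Levi subalgebra. Beyond this class, many Springer fibers and Hessenberg varieties have been paved by the method of De Concini, Lusztig and Procesi \cite{CLP,F2,X}, whose cells are not constructed as intersections with Schubert cells.

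To state the answer, let $C$ be a maximal torus of the centralizer $Z_G(M)$ and put $L = Z_G(C)$. Then $N$ is a distinguished nilpotent element of $\fl$. It is a sum of distinguished elements $N_j$ of the simple ideals $\fl_j$. We call $M$ \emph{tame} if, for each $j$, the centralizer of $N_j$ in the adjoint group of $\fl_j$ has at most two connected components. Precup's hypothesis is that every $N_j$ is regular.

Let $U$ be the unipotent radical of $B$, with Lie algebra $\fn$. As in \cite{T}, put $\Phi_\pi = \Phi^+ \cap \pi\Phi^-$ for $\pi$ in the Weyl group. Let $\mathcal C_{\pi \cdot H}$ be the set of positive roots whose root spaces are not in $\pi \cdot H$, and let $\Phi_{U \cdot M}$ be the set of roots that occur in some element of $U \cdot M$.

\begin{thmnonumber}
The following conditions on $M \in \fg$ are equivalent.
\begin{enumerate}
\item $M$ is tame.
\item Some Bruhat decomposition paves $\Hs(M,H)$ by affines for every $H$.
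\item The Bruhat decomposition of some Borel subgroup containing a maximal torus of $Z_G(M)$ paves $\Hs(M,\fb)$ by affines.
\item The orbit of $M$ under some maximal unipotent subgroup is an affine subspace of $\fg$.
\end{enumerate}
If they hold, one Borel subgroup $B$ with $M \in \fb$ serves for (2), (3) and (4). The cell $B\pi B/B \cap \Hs(M,H)$ is nonempty if and only if $M \in \pi \cdot H + [\fn,M]$, and then its dimension is
\[ |\Phi_\pi| - |\mathcal C_{\pi \cdot H} \cap \Phi_{U \cdot M}|. \]
If $N$ is distinguished in the centralizer of $S$, the condition on the torus can be omitted from (3).
\end{thmnonumber}

Tameness can be read off from the classification of nilpotent orbits \cite{Ca,CM}. In types $B$, $C$ and $D$, consider the Jordan blocks of $M$ with eigenvalue zero in the defining representation. Then $M$ is tame if and only if at most two block sizes occur an odd number of times. In the exceptional types, $M$ is tame unless the Bala--Carter label of $N$ is one of
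\[ G_2(a_1),\quad F_4(a_3),\quad E_7(a_5),\quad E_8(b_5),\quad E_8(a_6),\quad E_8(b_6),\quad E_8(a_7). \]
So the theorem gives new Bruhat pavings in types $C$, $D$, $F_4$, $E_6$, $E_7$ and $E_8$. It also tells us which Lie algebras behave like those of type $A$. This statement holds with either definition of a Hessenberg space.

\begin{thmnonumber}
Let $\fg$ be simple. If $\fg$ has type $A_n$, $B_2$, $B_3$, $C_3$, $C_4$, $C_5$, $D_4,\dots,D_7$ or $E_6$, then for every $M$ some Bruhat decomposition paves all $\Hs(M,H)$ by affines. In every other type there is an $M$ for which no Bruhat decomposition paves $\Hs(M,\fb)$ by affines.
\end{thmnonumber}

One point remains open. When $N$ is not distinguished in the centralizer of $S$, we do not know whether the condition on the torus can be omitted from (3). In that case our proof that (2) implies (1) uses Hessenberg spaces that do not contain $\fb$.

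The pavings come from solving the equations of each cell in an order that makes them linear, following the strategy of \cite{T}. As in \cite{P}, the key is to make $U \cdot M$ an affine subspace. There it is parallel to a sum of root spaces, whereas here it need not be. For example, take type $D_4$ with central node $\alpha_2$ and root vectors satisfying $[E_{\alpha_2},E_{\alpha_i}] = E_{\alpha_2+\alpha_i}$. The element
\[ N = E_{\alpha_1+\alpha_2} + E_{\alpha_3} + E_{\alpha_4} + E_{\alpha_2+\alpha_4} \]
is subregular, and $U \cdot N$ consists of the $\sum_{\gamma>0} c_\gamma E_\gamma$ with
\[ c_{\alpha_1} = c_{\alpha_2} = 0, \qquad c_{\alpha_1+\alpha_2} = c_{\alpha_3} = c_{\alpha_4} = 1, \qquad c_{\alpha_2+\alpha_4} - c_{\alpha_2+\alpha_3} = 1. \]
A cell is nonempty exactly when $\pi \cdot H$ contains the root spaces of $\alpha_1+\alpha_2$, $\alpha_3$, $\alpha_4$ and of at least one of $\alpha_2+\alpha_3$, $\alpha_2+\alpha_4$. For the converse, we study the irreducible components of the Springer fiber of a distinguished element that is not tame. They are governed by configurations of points, rational curves or a del Pezzo surface that no Bruhat decomposition can cut into affine spaces.

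Section \ref{defs} gives one criterion for a cell to be an affine space and several obstructions. Section \ref{main} applies them to distinguished elements and then passes to arbitrary elements.

\section{Definitions and Basic Properties}\label{defs}

Fix a maximal torus $T \subseteq B$, with roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. Simple roots are numbered as in Bourbaki and are also called nodes. For $J \subseteq \Delta$, we write $\Phi_J$, $W_J$ and $P_J$ for the root subsystem, its Weyl group and the standard parabolic subgroup. The \emph{Grassmannian} of a node $\alpha$ is $G/P_{\Delta - \{\alpha\}}$. All intersections carry their reduced structure.

\subsection{The Bruhat Decomposition}

Let $U_\pi = U \cap \pi U^- \pi^{-1}$, with Lie algebra $\fn_\pi$. For a vector $v$ and a subspace $K$ of a $G$-module, put
\[ U_\pi(v,K) = \{ u \in U_\pi : u^{-1} \cdot v \in K \}. \]
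The map $u \mapsto u\pi B$ identifies $U_\pi(M, \pi \cdot H)$ with $B \pi B/B \cap \Hs(M,H)$.

Our obstructions rule out a weaker property than being paved by affines.

\begin{definition}
A variety is acyclic if it is smooth and has the rational cohomology of a point. A Bruhat decomposition is acyclic on a subvariety $Y$ if every nonempty intersection of $Y$ with a Schubert cell is acyclic.
\end{definition}

An acyclic variety is irreducible. Its invertible regular functions, or \emph{units}, are constant because $H^1 = 0$. The total space of a locally trivial bundle of affine spaces is acyclic if and only if the base is. The fixed locus of a torus acting on an acyclic variety is acyclic \cite[III.10]{Br}.

Now consider the Bruhat decomposition of an arbitrary Borel subgroup $B'$. Write $\delta(x,z) \in W$ for the relative position of two points of $G/B$, and label each cell by its position relative to $B'$. The cells of $G/P_J$ are the $B'$-orbits. The \emph{generic cell} of an irreducible closed subvariety $Z$ is the cell containing its generic point, and $Z^\circ$ denotes the intersection of $Z$ with that cell. We use three standard facts.

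\begin{enumerate}
\item[(B1)] A fiber of $G/B \to G/P_J$ is the flag variety of a Levi subgroup. The cells of $G/B$ meet it in the cells of a Bruhat decomposition, which we call \emph{induced}. The labels of these cells in $W$ are a fixed left translate of their labels in $W_J$. Hence the same statement holds for the images of the fiber in partial flag varieties.
\item[(B2)] Let $Z \subseteq G/P_J$ be irreducible and closed, and let $Z_\alpha$ be its image in the Grassmannian of $\alpha \notin J$. Then $Z - Z^\circ$ is the union of the preimages of the sets $Z_\alpha - Z_\alpha^\circ$. The set $Z_\alpha - Z_\alpha^\circ$ is a hyperplane section of $Z_\alpha$ in the minimal embedding.
\item[(B3)] If $x$ lies in the cell $y$ and $\delta(x,z) = w$, then $z$ lies in a cell of length at most $\ell(y) + \ell(w)$. It lies in the cell $yw$ if $\ell(yw) = \ell(y)+\ell(w)$. For $Z \subseteq G/B$ irreducible and closed, the variety
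\[ Z * w = \{ z : \delta(x,z) \leq w \text{ for some } x \in Z \} \]
is irreducible and closed, of dimension at most $\dim Z + \ell(w)$. Its generic cell depends only on $w$ and the generic cell of $Z$.
\end{enumerate}

\subsection{A Criterion for $U_\pi(v,K)$ to be an Affine Space}

The following lemma is a form of the sequentially linear structures of \cite{T}, with weight spaces in place of rows.

Let $V$ be a $G$-module and let $\mu$ be a dominant cocharacter of $T$, with weight spaces $V^k$ and $\fn^k$. Put $\fn^+ = \bigoplus_{k>0} \fn^k$, $U^+ = \exp \fn^+$ and $U^0 = \exp \fn^0$.

\begin{lemma}\label{linear}
Let $v = v^c + v^{c+1} + \cdots$ with $v^k \in V^k$, and put $D = \fn^+ \cdot v^c$. Assume that $D$ is $U^0$-stable and that $U^+ \cdot v \subseteq v + D$. Then $U^+ \cdot v = v + D$. If $K \subseteq V$ is stable under $\pi B \pi^{-1}$, then $U_\pi(v,K)$ is a tower of torsors under vector bundles over
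\[ A = \{ l \in U_\pi \cap U^0 : l^{-1} \cdot v \in K + D \}, \]
of total rank $\dim (U_\pi \cap U^+) - \dim D/(D \cap K)$. If $A$ is an affine space, so is $U_\pi(v,K)$.
\end{lemma}

\begin{proof}
Orbits of unipotent groups on $V$ are closed, and $\dim \fn^+ \cdot v \geq \dim D$ by taking lowest terms. This proves the first claim.

Write $u \in U_\pi$ as $l \exp(y)$, where $l \in U_\pi \cap U^0$ and $y = \sum_{k>0} y_k$ with $y_k \in \fn^k \cap \fn_\pi$. Then $u^{-1} \cdot v \in l^{-1} \cdot v + D$, so $u \in U_\pi(v,K)$ forces $l \in A$. Let $l \in A$. The spaces $K$ and $D$ are graded and $D$ has weights greater than $c$, so $l^{-1} \cdot v^c \in K$. The component of weight $c+k$ of the class of $u^{-1} \cdot v$ in $(K+D)/K$ is
\[ - y_k \cdot (l^{-1} \cdot v^c) + (\text{a polynomial in } l, y_1, \dots, y_{k-1}). \]
The map $y_k \mapsto y_k \cdot (l^{-1} \cdot v^c)$ sends $\fn^k$ onto $D^{c+k}$, and it sends $\fn^k \cap \pi \cdot \fn$ into $K$. So it sends the complement $\fn^k \cap \fn_\pi$ onto $((K+D)/K)^{c+k}$. Thus the solutions $y_k$ form a torsor under a vector bundle over the variety of solutions $(l,y_1,\dots,y_{k-1})$, and the ranks add up as stated. Over an affine space such a torsor has a section, and the bundle is trivial by the Quillen--Suslin theorem.
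\end{proof}

\subsection{The Varieties $X(\Psi)$}\label{XPsi}

From here to the end of Section \ref{exceptional}, $G$ is simple and adjoint and $N$ is a distinguished nilpotent element. An $\mathfrak{sl}_2$-triple through $N$ gives a cocharacter $\lambda$, which we take to be a dominant cocharacter of $T$. Let $\fg_i$ be its weight spaces and $\Phi_i$ their sets of roots. Only even $i$ occur, $\dim \fg_0 = \dim \fg_2$, and $N$ lies in the open orbit of $G_0 = Z_G(\lambda)$ on $\fg_2$ \cite[chapter 8]{CM}. Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\geq 0}$. Put $B_0 = B \cap G_0$ and $U_0 = U \cap G_0$, so that $P/B = G_0/B_0$.

For $\Psi \subseteq \Phi_2$, let $V_\Psi$ be the sum of the root spaces of $\Phi_2 - \Psi$. We call $\Psi$ a \emph{lower set} if $V_\Psi$ is $B_0$-stable, and then define
\[ X(\Psi) = \{ gB_0 \in G_0/B_0 : g^{-1} \cdot N \in V_\Psi \}. \]
Let $W^0 = \{ w \in W : \Phi_w \cap \Phi_0 = \emptyset \}$. For $w \in W^0$, put $\Psi_w = \Phi_w \cap \Phi_2$ and $Y_w = \Hs(N,\fb) \cap PwB/B$. The next result is due to De Concini, Lusztig and Procesi \cite[sections 2 and 3]{CLP}; see also \cite[section 3]{PS}.

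\begin{proposition}\label{dlp}
Each $X(\Psi)$ is empty or smooth of pure codimension $|\Psi|$. The map sending $z \in Y_w$ to the unique $x \in P/B$ with $\delta(x,z) = w$ makes $Y_w$ a vector bundle of rank $|\Psi_w|$ over $X(\Psi_w)$.
\end{proposition}

For a connected component $X$ of $X(\Psi_w)$, let $Z(w,X)$ be the closure of the part of $Y_w$ over $X$. These varieties all have dimension $\dim P/B$. They are therefore the distinct irreducible components of $\Hs(N,\fb)$.

We say that $\Psi$ is \emph{cut by a half-space} if $\Psi = \{ \gamma \in \Phi_2 : \langle \gamma, \mu \rangle < 0 \}$ for a regular real coweight $\mu$ that is positive on $\Phi_0^+$. If in addition $\Psi \subseteq \Phi_J$, then $\Psi = \Psi_w$ for some $w \in W^0 \cap W_J$. Indeed, take $w \in W_J$ with $\Phi_w = \{ \gamma \in \Phi_J^+ : \langle \gamma,\mu \rangle < 0\}$.

\subsection{Obstructions to a Paving}

The Borel subgroup defining the Bruhat decomposition in the next lemma is arbitrary. Its Lie algebra need not contain $N$.

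\begin{lemma}\label{obstruct}
Suppose that a Bruhat decomposition is acyclic on $\Hs(N,\fb)$, and give $P/B$ the induced decomposition. Let $w \in W^0$ and let $X$ be a component of $X(\Psi_w)$.
\begin{enumerate}
\item Let $w \in W_J$ and let $\Gamma$ be the image of $X$ in $G/P_J$. If $\Gamma \cong \PP^1$, then $\Gamma - \Gamma^\circ$ is one point. If $\dim \Gamma + \dim P_J/B = \dim P/B$, then $\Gamma^\circ$ is acyclic.
\item If $\Phi_w \subseteq \Phi_2$, then distinct components of $X(\Psi_w)$ have distinct generic cells.
\item If $X$ meets the open cell of $P/B$, then $X^\circ$ is acyclic and no other component of $X(\Psi_w)$ meets that cell.
\item Let $w = u s_\beta$, where $\beta \in \Delta \cap \Phi_2$ is orthogonal to every simple root occurring in $u$. If $X$ has the same generic cell as the component of $X(\{\beta\})$ containing it, then $X^\circ$ is acyclic.
\end{enumerate}
\end{lemma}

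\begin{proof}
The cells of $\Hs(N,\fb)$ are irreducible. So for each irreducible component $Z$, the set $Z^\circ$ is a whole cell of $\Hs(N,\fb)$. Thus $Z^\circ$ is acyclic, and distinct components have distinct generic cells. Put $Z = Z(w,X)$.

(1) The image of $Z$ in $G/P_J$ is $\Gamma$, and $Z^\circ \to \Gamma^\circ$ is dominant. So the affine variety $\Gamma^\circ$ has only constant units, which gives the first claim. Under the condition on dimensions, $Z$ is the whole preimage of $\Gamma$. Then $Z^\circ \to \Gamma^\circ$ is a bundle of affine spaces.

(2) Here $Z = X * w$ by comparing dimensions. Apply (B3).

(3) and (4). In case (3) put $u = w$. Choose a reduced word $u = t_1 \cdots t_k$ and let $u_j = t_1 \cdots t_j$. Put $w_j = u_j$ in case (3) and $w_j = u_j s_\beta$ in case (4). The sets $\Phi_{w_j}$ increase with $j$, and in case (4) we have $\Phi_{w_j} = \Phi_{u_j} \cup \{\beta\}$. Let $X_j$ be the component of $X(\Psi_{w_j})$ containing $X$. By hypothesis, $X_0 \supseteq \dots \supseteq X_k = X$ all have the same generic cell in $G/B$. Call its label $y$.

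Let $Y_j$ be the part of $Y_{u_j}$ over $X_j$. The Springer fiber is the fixed locus of $\exp N$. If it contains $x$ and $z$, and $\delta(x,z) = w's > w'$ for a simple reflection $s$, then it contains the unique $z'$ with $\delta(x,z') = w'$ and $\delta(z',z) = s$. It then contains the whole line of type $s$ through $z'$, since a unipotent automorphism of $\PP^1$ with two fixed points is trivial. This observation and a comparison of dimensions show that $Z(w_j,X_j) = \overline{Y_j} * s_\beta$ in case (4). In case (3) we have $Z(w_j,X_j) = \overline{Y_j}$. In both cases the $\overline{Y_j}$ have distinct generic cells, by (B3).

We claim that $\ell(yu_j) = \ell(y) + j$. Assume this for $j$, so that the points of $Y_j$ over $X_j^\circ$ lie in the cell $yu_j$. By the observation, the part of $Y_{j+1}$ over $X_{j+1}^\circ$ is a union of lines of type $t_{j+1}$, each with one such point removed. If $yu_{j+1} < yu_j$, all but one point of each of these lines lies in the cell $yu_j$. Then $\overline{Y_j}$ and $\overline{Y_{j+1}}$ have the same generic cell, which is impossible. This proves the claim.

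Since $\overline{Y_k} \subseteq X * u$, the claim and (B3) show that $(\overline{Y_k})^\circ$ is the part of $Y_k$ over $X^\circ$. It is a vector bundle over $X^\circ$ and lies in the cell $yu$. This proves (3), because a second component meeting the open cell would give a second component of $\Hs(N,\fb)$ with generic cell $yu$. In case (4), $\overline{Y_k}$ lies in $P_{\Delta - \{\beta\}}/B$. The projection to $G/P_{\{\beta\}}$ embeds this subvariety and sends its distinct cells into distinct cells. So $Z^\circ$ is a bundle of affine lines over $(\overline{Y_k})^\circ$, and (4) follows.
\end{proof}

\begin{lemma}\label{delpezzo}
Let $D$ be an effective anticanonical divisor on a smooth del Pezzo surface $\Sigma$ of degree five. Then $\Sigma - D$ is not acyclic.
\end{lemma}

\begin{proof}
Otherwise $H^i(\Sigma;\mathbb Q) \cong H^i(D;\mathbb Q)$ for $i \leq 2$. So $H^1(D;\mathbb Q) = 0$ and $D$ has five irreducible components. As $D$ has degree five in the anticanonical embedding, it is a sum of five distinct lines. Each of these lines $R$ satisfies $R \cdot (D - R) = 2$, so it meets exactly two others. Hence $D$ is a pentagon and $H^1(D;\mathbb Q) \neq 0$.
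\end{proof}

\section{The Main Theorems}\label{main}

We first treat the distinguished elements that are tame, then the other distinguished elements in classical and in exceptional types. The last section deduces the general case. The weighted Dynkin diagrams and component groups are taken from \cite[section 13.1]{Ca}.

In the classical types we use the following description. A distinguished element of $\mathfrak{sp}$ or $\mathfrak{so}$ has $s$ Jordan blocks of distinct sizes, all even or all odd respectively. It is tame exactly when $s \leq 2$. For $i \geq 0$, let $E_i$ be the $\lambda$-weight space of the defining representation of weight $-1-2i$ for $\mathfrak{sp}$, or $-2i$ for $\mathfrak{so}$. Then $N$ gives inclusions
\[ E_0 \supseteq E_1 \supseteq E_2 \supseteq \cdots, \]
where $\dim E_0 = s$ and the dimension drops by at most one at each step. The space $E_0$ has a symmetric form, namely $\langle x, Ny \rangle$ for $\mathfrak{sp}$ and the given form for $\mathfrak{so}$. The Jordan blocks provide an orthogonal basis, so this form is nondegenerate on every $E_i$.

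The variety $G_0/B_0$ is the product of the flag varieties of the groups $GL(E_i)$, except that $SO(E_0)$ replaces $GL(E_0)$ for $\mathfrak{so}$. We write $F_j(E_i)$ for the subspaces in these flags. The module $\fg_2$ is the sum of the spaces $\operatorname{Hom}(E_{i+1},E_i)$, together with $\operatorname{Sym}^2 E_0^*$ for $\mathfrak{sp}$.

\subsection{Tame Distinguished Elements}

\begin{proposition}\label{normalform}
Let $N$ be distinguished and tame. After conjugating $N$ by $G_0$, the following hold.
\begin{enumerate}
\item There is a cocharacter $\mu$, positive on $\Phi_0^+$, for which $v = N$ satisfies the hypotheses of Lemma \ref{linear} for the action of $G_0$ on $\fg_2$.
\item The orbit $B_0 \cdot N$ is dense in a linear subspace of $\fg_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $N$ is regular, then $G_0 = T$ and both claims are clear. In general $\fg_2$ is the sum of the irreducible modules $V_\beta$ with lowest weights $\beta \in \Delta \cap \Phi_2$. By the Borel--Weil theorem, $V_\beta$ is the space of sections of the line bundle on $G_0/B_0$ that has degree $-\langle \beta, \alpha^\vee \rangle$ on lines of type $\alpha$. Dividing by the highest weight section, we view $V_\beta$ as a space of polynomials on the open $U_0$-orbit. The group $U_0$ acts by translation.

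In the tame cases the simple factors of $G_0$ have type $A_1$, apart from at most one factor $A_2$ on the nodes $5,6$. Each factor $A_1$ gives one variable. The factor $A_2$ gives three variables $p,q,r$, which describe the flag spanned by $(1,p,r)$ and $(0,1,q)$. The space $V_\beta$ is a tensor product over the nodes $\alpha \in \Phi_0$ adjacent to $\beta$. A factor $A_1$ contributes the polynomials of degree at most $-\langle \beta,\alpha^\vee \rangle$ in its variable. The nodes $5$ and $6$ of the factor $A_2$ contribute $\langle 1,p,r \rangle$ and $\langle 1,q,r-pq \rangle$ respectively.

The table lists every nonregular tame case and gives the components of an element of $\fg_2$, in order along the Dynkin diagram. Here $a > b \geq 1$ and $f = xy - p(x+y) + r$. In each one-dimensional $V_\beta$ we take the constant $1$, which is not listed.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
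\begin{tabular}{|c|l|l|l|l|}
\hline
 & Orbit & Nodes in $\Phi_0$ & Variables & Components \\ \hline
I & $(2a+1,2b+1)$ in type $D$ & & $x_1,\dots,x_b$ & $1,\ x_1,\ x_i - x_{i+1},\ x_b - 1$ \\
 & $E_6(a_1), E_7(a_1), E_8(a_1)$ & $4$ & ($b=1$) & \\
 & $E_7(a_2), E_8(a_2)$ & $4,6$ & ($b=2$) & \\ \hline
II & $(2a,2b)$ in type $C$ & & $x_1,\dots,x_b$ & $x_1,\ x_i - x_{i+1},\ x_b - 1$ \\
 & $F_4(a_1)$ & $3$ & ($b=1$) & \\ \hline
III & $F_4(a_2)$ & $1,3$ & $z,x$ & $z - x^2,\ x-1$ \\ \hline
IV & $E_6(a_3), E_7(a_3), E_8(a_3)$ & $2,3,5$ & $z,x,y$ & $x-1,\ z-xy,\ y-1$ \\ \hline
V & $E_8(a_4)$ & $2,3,5,7$ & $z,x,y,y'$ & $x-1,\ z-xy,\ y-y',\ y'-1$ \\ \hline
VI & $E_7(a_4), E_8(b_4)$ & $2,3,5,6$ & $y,x,p,q,r$ & $x-1,\ f,\ q$ \\ \hline
VII & $E_8(a_5)$ & $2,3,5,6,8$ & $y,x,p,q,r,z$ & $x-1,\ f,\ z-r+pq$ \\ \hline
\end{tabular}
\end{center}

In cases I and II the index $i$ runs from $1$ to $b-1$. The first two components in case I are sections of $\mathcal O(1)$ on the $x_1$-line. The first component in case II is a section of $\mathcal O(2)$.

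We check that this element has finite stabilizer in $G_0$. The center of $G_0$ acts faithfully, by scalars on each $V_\beta$. So it suffices to show that the zero divisors of the components have finite stabilizer in the adjoint group of $G_0$.
\begin{itemize}
\item In cases I and II, the divisors identify the $b$ lines and mark the points $\infty, 0, 1$.
\item In cases III--V, the connected stabilizer of $z = x^2$ or $z = xy$ is the torus that scales $x$, or $x$ and $y$. The remaining divisors reduce it to the trivial group.
\item In cases VI and VII, $f$ identifies $\CC^3$ with the symmetric bilinear forms in $x,y$. Its connected stabilizer is the diagonal $PGL_2$, which preserves the conic $r = p^2$. The last component marks the point $(0,1,0)$ in case VI. In case VII it identifies the $z$-line with the polar line $p = 0$ of that point. Either condition leaves the torus that scales $x$, and $x = 1$ removes that torus.
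\end{itemize}
Since $\dim \fg_0 = \dim \fg_2$, the element lies in the open orbit, and we may call it $N$.

Give $z$ and $r$ degree two and all other variables degree one. Choose $\mu$ so that its value on each node of $\Phi_0$ is the degree of the corresponding variable, and is $1$ on both nodes of the factor $A_2$. Choose its values on the other nodes so that the leading form of each component of $N$ has weight zero. Write $N^0$ for the sum of these leading forms. The weight space $V^k$ of $V = \fg_2$ consists of the tuples of homogeneous polynomials whose degrees are $k$ less than those of the components of $N$. So $V^k = 0$ for $k > 2$, and $V^2$ consists of the constants in the components of degree two.

Let $D = (\fn \cap \fg_0) \cdot N^0$. Translating $z$ and $r$ shows that $D \supseteq V^2$. For $\eta_1, \eta_2 \in \fn \cap \fg_0$ of weights one and two,
\[ \exp(\eta_1 + \eta_2) \cdot N \in N + \eta_1 \cdot N^0 + V^2 \subseteq N + D. \]
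This proves (1).

In cases I--VII, counting the polynomials of at most the given degrees yields
\[ \dim V^{\geq 0} - |\Delta \cap \Phi_2| = 2b,\ 2b,\ 4,\ 6,\ 8,\ 9,\ 11. \]
These are the dimensions of $B_0$ modulo the center of $G_0$. So $\dim V^{\geq 0} = \dim B_0$, and $B_0 \cdot N$ is dense in $V^{\geq 0}$.
\end{proof}

\subsection{The Other Distinguished Elements in Classical Type}

\begin{theorem}\label{classical}
Let $N$ be a distinguished element of $\mathfrak{sp}$ or $\mathfrak{so}$ with at least three Jordan blocks. No Bruhat decomposition is acyclic on $\Hs(N,\fb)$.
\end{theorem}

\begin{proof}
Suppose that one is. We use lower sets defined by conditions $F_j(E_{i+1}) \subseteq F_k(E_i)$. For $\mathfrak{sp}$ we add one of the conditions $F_1(E_0) \perp F_1(E_0)$ or $F_1(E_0) \perp F_2(E_0)$.

Every such set is cut by a half-space. To see this, first choose decreasing weights on the basis of $E_0$. For $\mathfrak{sp}$ take $(1,-2,-3,\dots)$ or $(2,-1,-3,\dots)$ in the two cases, and for $\mathfrak{so}$ take any regular dominant coweight. Suppose that the weights on $E_i$ are chosen and that the conditions read $F_j(E_{i+1}) \subseteq F_{h(j)}(E_i)$ with $h$ nondecreasing. Choose decreasing weights on $E_{i+1}$ so that the $j$th is smaller than exactly $h(j)$ of the weights on $E_i$. Finally, perturb the coweight to make it regular.

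Let $m$ be the index with $\dim E_m = 3$ and $\dim E_{m+1} = 2$. Let $\mathcal Q \subseteq \PP(E_m)$ be the conic of isotropic points, and let $T_x$ be its tangent line at $x$. The line $\Lambda = \PP(E_{m+1})$ is not tangent to $\mathcal Q$. The last nonzero $E_i$ is a point $v \in \Lambda - \mathcal Q$. The map
\[ \theta \colon \mathcal Q \to \Lambda, \qquad x \mapsto T_x \cap \Lambda, \]
is a double cover ramified at the two points of $\mathcal Q \cap \Lambda$. It fixes these points, so $v$ is not a branch point.

\emph{Case 1: $\fg = \mathfrak{so}$ and $m = 0$.} The flag variety of $SO(E_0)$ is $\mathcal Q$. Require that $F_1(E_1) \subseteq F_1(E_0)^\perp$, and that $F_1(E_i)$ be the same for all two-dimensional $E_i$. The corresponding set $\Psi$ consists of mutually orthogonal simple roots, and
\[ X = X(\Psi) = \{ (x, \theta(x), \dots, \theta(x)) \} \cong \mathcal Q. \]
By Lemma \ref{obstruct}(1) with $J = \Psi$, the set $X - X^\circ$ is one point. By (B2) it contains a fiber of $\theta$, so it is a ramification point. Now add the condition $\theta(x) = v$. This adds one more simple root, orthogonal to the others. The resulting variety consists of two points of $X^\circ$, which contradicts Lemma \ref{obstruct}(2).

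\emph{Case 2: $\fg = \mathfrak{sp}$ or $m > 0$.} The flag variety of $GL(E_m)$ is now a factor of $G_0/B_0$. Its Bruhat decomposition is given by a point $o$ on a line $\ell$ of $\PP(E_m)$.

First require that $F_1(E_m) = \dots = F_1(E_0)$ be isotropic, that $F_1(E_i) = v$ for all nonzero $E_i$ with $i > m$, and that $F_1(E_{m+1}) \subseteq F_2(E_m)$. The roots of this lower set involve neither node of $GL(E_m)$. Let $J$ consist of all other nodes. Each component of $X(\Psi)$ has image
\[ \Gamma = \{ (x, \overline{xv}) : x \in \mathcal Q \} \cong \mathcal Q \]
in $G/P_J$. By Lemma \ref{obstruct}(1), $\Gamma - \Gamma^\circ$ is one point $a$. By (B2) it contains $\mathcal Q \cap \ell$ and a fiber of the double cover $x \mapsto \overline{xv}$. Hence $\ell = T_a$ and $v \in T_a$. In particular $\theta(a) = v$.

Next require that $F_1(E_m) = \dots = F_1(E_0)$, that $F_2(E_m) = \dots = F_2(E_0) \perp F_1(E_0)$, and that $F_1(E_{m+1}) \subseteq F_2(E_m)$. For $\mathfrak{so}$, end the second chain with $F_2(E_1) \subseteq F_1(E_0)^\perp$ instead. The roots of this lower set involve neither the node of $F_2(E_m)$ nor the node of $F_1(E_{m+1})$. Let $J$ consist of all other nodes. The image is now
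\[ \Gamma' = \{ (T_x, \theta(x)) : x \in \mathcal Q \} \cong \mathcal Q, \]
and again $\Gamma' - \Gamma'^\circ$ is one point. This point is $a$, because $o \in T_a$. It is also a whole fiber of $\theta$. So $\theta(a) = v$ is a branch point, a contradiction.
\end{proof}

\subsection{The Other Distinguished Elements in Exceptional Type}\label{exceptional}

\begin{theorem}\label{excep}
Let $N$ be a distinguished element of an exceptional Lie algebra that is not tame. No Bruhat decomposition is acyclic on $\Hs(N,\fb)$.
\end{theorem}

\begin{proof}
Suppose that one is. We go through the seven orbits. In each case $N$ is a generic element of $\fg_2$, and $s_i$ is the reflection in $\alpha_i$.

\emph{$G_2(a_1)$.} Here $G_0/B_0 = \PP^1$ and $N$ is a binary cubic. For the long simple root $\beta$, the variety $X(\{\beta\})$ consists of three points. As $\PP^1$ has two cells, this contradicts Lemma \ref{obstruct}(2).

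\emph{$F_4(a_3)$.} The only node of weight two is $\alpha_2$, and $N$ is a pencil of conics in the Grassmannian $\PP^2$ of $\alpha_3$ in $G_0$. For $w = s_2s_1$ we have $\Phi_w = \{\alpha_2, \alpha_1+\alpha_2\}$, and $X(\Psi_w)$ is the preimage of the four base points. As $\PP^2$ has three cells, this contradicts Lemma \ref{obstruct}(2).

\emph{$E_8(a_7)$.} The only node of weight two is $\alpha_5$, and $N$ is a generic quadruple of hyperplane sections of $\operatorname{Gr}(2,5)$. Take $w = s_5s_6s_7s_8$ and $J = \{\alpha_5,\dots,\alpha_8\}$. Then $X(\Psi_w)$ is the preimage of their intersection $\Sigma$, an anticanonically embedded del Pezzo surface of degree five. Its image $\Gamma$ in $G/P_J$ is the preimage of $\Sigma$ in the flag variety of $\CC^5$. Thus $\dim \Gamma + \dim P_J/B = 6 + 10 = \dim P/B$. By Lemma \ref{obstruct}(1), $\Gamma^\circ$ is acyclic, and so is $\Sigma^\circ$. This contradicts (B2) and Lemma \ref{delpezzo}.

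In the remaining cases $\alpha_4$ has weight two, and the corresponding component of $N$ is a trilinear form $\tau$ on $\CC^2 \times E \times E'$. Node $2$ gives a point $t \in \PP^1$. Nodes $5,6,\dots$ give a flag $F_1 \subset F_2 \subset \cdots$ in $E$. Nodes $3,1$ give a flag $F'_1 \subset F'_2$ in $E' = \CC^3$, and we write $\xi = F_1'$. When $\dim E = 3$ we may assume that
\[ \tau(t,x,\xi) = \sum_{i=1}^3 \ell_i(t) x_i \xi_i, \]
where the $\ell_i$ are pairwise independent linear forms with sum zero.

\emph{$E_8(a_6)$.} The nodes of weight two are $\alpha_4$ and $\alpha_7$, and $\dim E = 3$. The second component of $N$ is an injection $\CC^2 \to E$, whose image we may take to be the plane $\Pi = \{x_1+x_2+x_3 = 0\}$. For $w = s_4s_5s_7s_8$, the conditions defining $X(\Psi_w)$ are $F_2 = \Pi$ and $\tau(t,F_2,\xi) = 0$. Take $J = \Delta - \{\alpha_2,\alpha_3\}$. The image $\Gamma \subseteq \PP^1 \times \PP(E')$ is the graph of
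\[ t \mapsto (\ell_2\ell_3 : \ell_1\ell_3 : \ell_1\ell_2). \]
By Lemma \ref{obstruct}(1), $\Gamma - \Gamma^\circ$ is one point. For $w = s_4s_5s_6$, we have $\Phi_w \subseteq \Phi_2$ and the condition is $\tau(t,E,\xi) = 0$. So $X(\Psi_w)$ is the preimage of the three points of $\Gamma$ at which some $\ell_i$ vanishes. Two of them lie in $\Gamma^\circ$, which contradicts Lemma \ref{obstruct}(2).

\emph{$E_7(a_5)$ and $E_8(b_5)$.} The nodes of weight two are $\alpha_4$ and $\alpha_7$, together with $\alpha_8$ in $E_8$, and $\dim E = 3$. The component of $N$ at $\alpha_7$ is a vector of $E$, which we may take to be $v = (1,1,1)$. For $w = s_4s_2s_5s_7$ we have $\Psi_w = \{\alpha_4, \alpha_2+\alpha_4, \alpha_4+\alpha_5, \alpha_7\}$, and the conditions are
\[ \tau(\CC^2, F_1, \xi) = 0, \qquad \tau(t,F_2,\xi) = 0, \qquad v \in F_2. \]
They do not involve $F_2'$. So $X = X(\Psi_w)$ is a $\PP^1$-bundle over the smooth surface $\Sigma$ of solutions $(t,F_1,F_2,\xi)$.

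Project $\Sigma$ to $x = F_1 \in \PP(E)$. Away from $v$ and the three coordinate points there is exactly one solution, given by
\[ \xi = (x_2x_3 : x_1x_3 : x_1x_2), \qquad F_2 = \langle x, v \rangle, \qquad \sum \ell_i(t)\xi_i = 0. \]
Over each of these four points the fiber is $\PP^1$. It is parametrized by $t$ over $v$, and by the line $\xi_i = 0$ over the $i$th coordinate point. Hence $\Sigma$ is the blowup of $\PP^2$ at four general points, a del Pezzo surface of degree five.

The varieties $X$ and $X(\{\alpha_7\}) = \{v \in F_2\}$ have the same image in each Grassmannian of $G_0$, so they have the same generic cell. By Lemma \ref{obstruct}(4), $X^\circ$ is acyclic, and so is $\Sigma^\circ$.

Let $h$ be the class of a line and let $e_0,\dots,e_3$ be the exceptional classes, with $e_0$ over $v$. By (B2), $\Sigma - \Sigma^\circ$ is the union of four effective divisors, pulled back from hyperplanes by $t$, $F_1$, $\xi$ and $F_2$. By the formulas above their classes are
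\[ \begin{aligned} D_t &\sim 2h - e_0 - e_1 - e_2 - e_3, & \qquad D_{F_1} &\sim h, \\ D_\xi &\sim 2h - e_1 - e_2 - e_3, & D_{F_2} &\sim h - e_0. \end{aligned} \]
Both $D_t + D_{F_1}$ and $D_\xi + D_{F_2}$ are anticanonical. Their difference is the divisor of a unit on $\Sigma^\circ$, so they are equal. Thus $\Sigma^\circ$ is the complement of an anticanonical divisor, which contradicts Lemma \ref{delpezzo}.

\emph{$E_8(b_6)$.} The nodes of weight two are $\alpha_4$ and $\alpha_8$, and $\dim E = 4$. By Kronecker's normal form for a generic pencil, we may take $E$ and $E'$ to be the spaces of binary cubics and quadratics, with $\tau$ invariant under $SL_2$. The component of $N$ at $\alpha_8$ is a cubic $v \in E$ with distinct roots.

Let $\Psi$ consist of the nine roots of $V_{\alpha_4}$ of height at most three, and let $\Psi' = \Psi \cup \{\alpha_8\}$. Both are cut by half-spaces: perturb the coweight with value $-5/2$ on $\alpha_4$, value $\pm 1/2$ on $\alpha_8$ and value $1$ on the other nodes.

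For $t \in \PP^1$, take the flags in $E$ and $E'$ given by order of vanishing at $t$. Since $\tau$ has weight zero for $SL_2$, these flags give a point of $X(\Psi)$. As $\dim G_0/B_0 = 10$, the resulting curve $X \cong \PP^1$ is a component of $X(\Psi)$. Linearly independent polynomials have nonzero Wronskian, so for general $t$ these flags are opposite to any given flags. Thus $X$ meets the open cell, and by Lemma \ref{obstruct}(3) all but one of its points lie in that cell. The extra condition defining $X(\Psi')$ is $v \in F_3$. It holds at the three points of $X$ where $t$ is a root of $v$. These points are components of $X(\Psi')$, and two of them lie in the open cell. This contradicts Lemma \ref{obstruct}(3).
\end{proof}

\subsection{Hessenberg Varieties of Arbitrary Elements}\label{general}

Let $G$ again be reductive, and let $M = S+N$, $C$ and $L$ be as in the introduction. The centralizer $G^S$ of $S$ is a Levi subgroup containing $L$. Choose an $\mathfrak{sl}_2$-triple through $N$ in $\fl$, with cocharacter $\lambda$. The group $L_0$, the module $\fl_2$ and the varieties $X(\Psi)$ are defined for $L$ as in Section \ref{XPsi}. Each $X(\Psi)$ is a product of such varieties for the simple factors of $L$.

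Choose a central cocharacter $\sigma$ of $G^S$ with centralizer $G^S$, and a cocharacter $\nu$ of $C$ with centralizer $L$. Put $\kappa = k\lambda + \nu$ for a large integer $k$. We indicate sums of weight spaces by subscripts. Then $\fg^S_{\kappa = 0} = \fl_0$ and $\fg^S_{\kappa = 2k} = \fl_2$. Let $Q$ be the parabolic subgroup with Lie algebra $\fg_{\sigma>0} + \fg^S_{\kappa \geq 0}$. It has Levi factor $L_0$. Put
\[ D' = \fg_{\sigma > 0} + \fg^S_{\kappa > 2k}. \]
The next lemma is a version, for single Schubert cells, of the reductions in \cite{CLP} and \cite{P}.

\begin{lemma}\label{reduce}
Let $B_0 = TU_0$ be any Borel subgroup of $L_0$ and let $B$ be its preimage in $Q$. Then $U \cdot M = S + U_0 \cdot N + D'$. If $S \notin \pi \cdot H$, then $U_\pi(M,\pi \cdot H)$ is empty. Otherwise it is a tower of torsors under vector bundles over
\[ \{ l \in U_\pi \cap L_0 : l^{-1} \cdot N \in \pi \cdot H \cap \fl_2 \}, \]
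of total rank $\dim U_\pi - \dim (U_\pi \cap L_0) - \dim D'/(D' \cap \pi \cdot H)$. This base is isomorphic to the intersection of some $X(\Psi)$ with a $B_0$-orbit in $L_0/B_0$.
\end{lemma}

\begin{proof}
The operator $\ad M$ is invertible on $\fg_{\sigma > 0}$. So Lemma \ref{linear} applies to $v = M$ and the cocharacter $\sigma$, with $D = \fg_{\sigma>0}$. As $\pi \cdot H$ is $T$-stable, the resulting base is empty if $S \notin \pi \cdot H$. Otherwise it consists of the $l \in U_\pi \cap G^S$ with $l^{-1} \cdot N \in \pi \cdot H$.

By the representation theory of $\mathfrak{sl}_2$, the operator $\ad N$ maps $\fg^S_{\kappa>0}$ onto $\fg^S_{\kappa>2k}$. So Lemma \ref{linear} applies again, in $G^S$, to $v = N$ and the cocharacter $\kappa$. The last claim holds because $\pi \cdot H \cap \fl_2$ is stable under the Borel subgroup $L_0 \cap \pi B \pi^{-1}$ of $L_0$.
\end{proof}

\begin{theorem}\label{paving}
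If $M$ is tame, there is a Borel subgroup $B \supseteq C$ with $M \in \fb$ and $U \cdot M = M + [\fn,M]$ whose Bruhat decomposition paves every $\Hs(M,H)$ by affines. The cell of $\pi$ is nonempty if and only if $M \in \pi \cdot H + [\fn,M]$, and then has dimension
\[ |\Phi_\pi| - |\mathcal C_{\pi \cdot H} \cap \Phi_{U \cdot M}|. \]
\end{theorem}

\begin{proof}
Choose $B_0$ and $T$ so that Proposition \ref{normalform} holds in each simple factor of $L$. Apply Lemma \ref{reduce}, and then apply Lemma \ref{linear} to the action of $L_0$ on $\fl_2$. In this last step $U^0$ is trivial, so the base is empty or a point. It follows that $U \cdot M = M + D$ for a linear space $D$, and that each nonempty cell is an affine space of dimension $|\Phi_\pi| - \dim D/(D \cap \pi \cdot H)$. Taking tangent spaces gives $D = [\fn,M]$. Since $U = U_\pi (U \cap \pi U \pi^{-1})$, the cell is nonempty exactly when $U \cdot M$ meets $\pi \cdot H$.

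By Proposition \ref{normalform}(2), $B \cdot M$ is dense in $S + I$ for a $B$-stable subspace $I \subseteq \fn$. The roots of $I$ are $\Phi_{U \cdot M}$. If $M' \in (U \cdot M) \cap \pi \cdot H$, then $I = [\ft,M'] + D$ and $[\ft,M'] \subseteq \pi \cdot H$. Therefore $D/(D \cap \pi \cdot H) \cong I/(I \cap \pi \cdot H)$, which gives the formula.
\end{proof}

\begin{theorem}\label{converse}
Each of the following conditions implies that $M$ is tame.
\begin{enumerate}
\item The Bruhat decomposition of some Borel subgroup containing a maximal torus of $Z_G(M)$ is acyclic on $\Hs(M,\fb)$.
\item $N$ is distinguished in $\fg^S$, and some Bruhat decomposition is acyclic on $\Hs(M,\fb)$.
\item Some Bruhat decomposition is acyclic on every $\Hs(M,H)$.
\item The orbit of $M$ under some maximal unipotent subgroup is an affine subspace of $\fg$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the Springer fiber of $N$ in the flag variety of $L$. It suffices to find a Bruhat decomposition of that flag variety that is acyclic on $\mathcal B$. The same then holds in each simple factor of $L$, and Theorems \ref{classical} and \ref{excep} show that $M$ is tame.

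(1) We may assume that the Borel subgroup is $B$ and that $C \subseteq T$. For $\pi$ in the Weyl group of $L$, the fixed locus of $C$ on the cell of $\pi$ in $\Hs(M,\fb)$ is the cell of $\pi$ in $\mathcal B$. So it is empty or acyclic.

(2) Here $L = G^S$. Let $Q'$ be the parabolic subgroup with Lie algebra $\fg_{\sigma \geq 0}$, and take $B \subseteq Q'$. Since $\ad M$ is invertible on $\fg_{\sigma<0}$, the group $Q'$ is isolated among its conjugates whose Lie algebra contains $M$. So $\Hs(M,\fb) \cap Q'/B \cong \mathcal B$ is open and closed in $\Hs(M,\fb)$. Acyclic varieties are connected, so the induced decomposition of $Q'/B$ is acyclic on $\mathcal B$.

(3) Take $B \subseteq Q$. The space $\widehat H = \CC S + \fl_2 + D'$ is $Q$-stable, and $H_\Psi = \CC S + V_\Psi + D'$ is $B$-stable for each lower set $\Psi$. The variety $\Hs(M,H_\Psi)$ maps to
\[ \mathcal Y = \{ gQ \in G/Q : g^{-1} \cdot M \in \widehat H \}, \]
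and its fiber over the base point is $X(\Psi)$.

Let $R$ be the identity component of the common centralizer of $M$ and $\lambda$. It is reductive and $R \cap Q$ is the parabolic subgroup defined by $\nu$. So the $R$-orbit $\mathcal O \subseteq \mathcal Y$ of the base point is projective. A tangent vector to $\mathcal Y$ at the base point is represented by some $\eta \in \fg_{\sigma<0} + \fg^S_{\kappa<0}$ with $[\eta,M] \in \widehat H$. Comparing weights, and using that $S$ is central in $\fg^S$, we get $[\eta,M] = 0$. The centralizer of $N$ has no negative $\lambda$-weights, so $\eta$ lies in the Lie algebra of $R$. Hence $\mathcal O$ is a connected component of $\mathcal Y$.

Among the cells of the given decomposition of $G/Q$ that meet $\mathcal O$, choose one of least dimension. Its intersection with $\mathcal O$ is projective and affine, hence finite. After translating the decomposition by an element of $R$, we may assume that this intersection contains the base point. Then the intersection of $X(\Psi)$ with any cell of $G/B$ is open and closed in the intersection of $\Hs(M,H_\Psi)$ with that cell. So the induced decomposition of $Q/B$ is acyclic on every $X(\Psi)$. Let $B_0$ be the Borel subgroup of $L_0$ that defines it. Lemma \ref{reduce}, applied to $(L,N)$ in place of $(G,M)$, gives a Bruhat decomposition that is acyclic on $\mathcal B$.

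(4) We may assume that the subgroup is $U$. The variety $\{u \in U : u^{-1} \cdot M \in \pi \cdot H\}$ is the product of $U_\pi(M,\pi \cdot H)$ and $U \cap \pi U \pi^{-1}$. It is also a principal bundle, under the unipotent group $Z_U(M)$, over $(U \cdot M) \cap \pi \cdot H$. This base is empty or an affine space. So condition (3) holds.
\end{proof}

Theorems \ref{paving} and \ref{converse} together give the first theorem of the introduction. The second is the following corollary.

\begin{corollary}
If $\fg$ is simple of type $A_n$, $B_2$, $B_3$, $C_3$, $C_4$, $C_5$, $D_4,\dots,D_7$ or $E_6$, then Theorem \ref{paving} applies to every $M$. Every other simple $\fg$ contains an $M$ for which no Bruhat decomposition paves $\Hs(M,\fb)$ by affines.
\end{corollary}

\begin{proof}
The smallest distinguished partitions with at least three parts are $(5,3,1)$ in $B_4$, $(6,4,2)$ in $C_6$ and $(7,5,3,1)$ in $D_8$. So in the listed types every element is tame. Every other simple $\fg$ has a Levi subalgebra of type $B_4$, $C_6$, $D_8$, $G_2$, $F_4$ or $E_7$. Take $S$ with this centralizer, and take $N$ distinguished in it and not tame. Now apply Theorem \ref{converse}(2).
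\end{proof}

\end{document}
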